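\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\T}{\mathfrak{T}}
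\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[The derived category of finite $E(5,10)$-modules]
{The derived category of finite modules over the exceptional Lie superalgebra $E(5,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the bounded derived category of finite graded modules over the
exceptional linearly compact Lie superalgebra $E(5,10)$. The minimal Verma
modules form an infinite exceptional collection, and we prove that its
semiorthogonal complement is equivalent to the $PGL_3$-equivariant derived
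category of finite modules over the Lie algebra $H(2)$ of Hamiltonian vector
fields on the plane. The equivalence is given by twisting with a single odd
element. In particular, every finite $H(2)$-module lifts to $E(5,10)$, and all
Ext groups of large degree can be computed after twisting. The same holds for
$E(3,6)$ and $E(1,6)$, with $W(1)$ and $\mathfrak{sl}_2$ in place of $H(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Kac's classification \cite{K} of simple linearly compact Lie superalgebras
contains five exceptional ones, of which $E(5,10)$ is the largest. Their
representation theory began with the work of Kac and Rudakov on $E(3,6)$
\cite{KR1,KR2}, where irreducible modules are studied as quotients of
generalized Verma modules. Most minimal Verma modules are irreducible, and the
first problem is to find the \emph{degenerate} ones, together with their
singular vectors.

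For $E(5,10)$, three families of degenerate modules were constructed in
\cite{KR3}. Rudakov \cite{R} and Cantarini and Caselli \cite{CC} classified the
singular vectors of degree at most $3$. Brilli \cite{Br} bounded the degree by
$12$, by restricting to the even part. Cantarini, Caselli and Kac \cite{CCK1}
then found all singular vectors, and observed that the corresponding morphisms
form infinitely many doubly infinite complexes. The degenerate modules are also
known for $E(1,6)$ \cite{BKL}, $E(4,4)$ \cite{CCK3} and $E(3,8)$ \cite{CCK4}.

These results concern individual modules and morphisms. The category that they
belong to is far from semisimple, and to our knowledge no structure theorem for
it is available. The purpose of this article is to prove one. It identifies the
degenerate part of the representation theory of $E(5,10)$ with the
representation theory of an ordinary Lie algebra.

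Let $\cC$ be the category of finite graded $E(5,10)$-modules. A minimal Verma
module $\T(V)$ is induced from an irreducible $\mathfrak{sl}_5$-module $V$
placed in some degree $\deg V$. Let $\cV_{\le n}$ and $\cV_{>n}$ be the
triangulated subcategories of $D^b(\cC)$ generated by the $\T(V)$ with
$\deg V\le n$ and $\deg V>n$ respectively. Our main result
(Theorem~\ref{main}) is that for every $n$ there is a semiorthogonal
decomposition
\[
D^b(\cC)=\big\langle\,\cV_{\le n},\ \cK_n,\ \cV_{>n}\,\big\rangle,
\qquad \cK_n\simeq D^b_{PGL_3}(\cH).
\]
Here $\cH$ is the category of finite graded modules over the Lie algebra $H(2)$
of Hamiltonian vector fields in two variables, and the equivariant derived
category is taken for the trivial action of $PGL_3$. The equivalence is the
\emph{twist}, which regards a module as a complex with differential
$Q=dx_1\wedge dx_2$.

It follows that $\cH$ is the heart of a bounded $t$-structure on the quotient
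of $D^b(\cC)$ by the Verma modules, and that a module has a finite resolution
by modules with Verma flags exactly when its twist vanishes. The theorem also
gives a meaning to the two parameters of the degenerate family $[m,k,0,0]$. For
large $k$, the irreducible module with this highest weight corresponds to the
$H(2)$-Verma module induced from $\Sym^m\C^2$, and changing $k$ amounts to a
cohomological shift. Finally, we obtain formulas for Ext groups. For example,
the Yoneda algebra of each of these irreducible modules is a polynomial ring on
generators of degrees $4$ and $6$.

The idea of the proof is to invert, in the Chevalley--Eilenberg complex, the
commuting variable dual to $Q$. The resulting complex computes morphisms between
twists. On the other hand, the square-zero elements of degree $-1$ form the cone
over the Grassmannian $Gr(2,5)$, which is homogeneous. The theorems of Serre and
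Bott then show that inverting this variable does not change $\Ext(M,N)$ when $N$
lies in much lower degrees than $M$. Modulo Verma modules, $N$ can always be
moved down that far.

Several ingredients come from elsewhere. Cohomology with respect to $Q$ is the
Duflo--Serganova functor \cite{GHSS}. That this twist leads from $E(5,10)$ to
Hamiltonian vector fields is known in twisted supergravity \cite{RSW,HS}. The
passage from modules to sheaves on $Gr(2,5)$ is a form of the correspondence of
\cite{BGG}, used in the pure spinor formalism \cite{Ce,EHS}. The shape of the
decomposition, and the argument of Section~\ref{secSOD}, are modelled on Orlov's
theorem for graded Gorenstein algebras \cite{O}. Our main contribution is the
equivalence of categories. Its proof does not use the classification of singular
vectors.

In Section~\ref{secNot} we fix the notation and introduce $\cC$. In
Section~\ref{secTwist} we define the twist and its target category.
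Section~\ref{secSOD} contains the semiorthogonal decomposition. We prove that
the twist is fully faithful on $\cK_n$ in Section~\ref{secComp}, and essentially
surjective in Section~\ref{secLift}. Section~\ref{secCons} collects
consequences, and Section~\ref{secLevi} treats $E(3,6)$ and $E(1,6)$.

\section{$E(5,10)$, finite modules and notation}\label{secNot}

We use the realization of \cite{CK} with polynomial coefficients. On the finite
modules defined below, the action extends uniquely to the completion. The even
part of $E(5,10)$ consists of the divergence-free vector fields in
$x_1,\dots,x_5$, and the odd part of the closed $2$-forms. Vector fields act on
forms by Lie derivative, and $[\omega,\omega']$ is the field $D$ with
$\iota_D(dx_1\wedge\dots\wedge dx_5)=\omega\wedge\omega'$. Put
$\xi_{ij}=dx_i\wedge dx_j$.

The \emph{degree} is defined by $\deg x_i=-\deg\der_i=2$ and
$\deg\xi_{ij}=-1$. We adjoin the degree derivation $E$ and write
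\[
\g=E(5,10)\rtimes\C E=\bigoplus_{i\ge-2}\g_i,\qquad
\g_-=\g_{-2}\oplus\g_{-1},\qquad \g_+=\bigoplus_{i>0}\g_i,\qquad
\fb=\g_-\oplus\g_0 .
\]
The connected reductive group
\[
G=\{(g,t)\in GL_5\times\C^\times \mid \det g=t^2\}
\]
acts on $\g$ by automorphisms: $g$ acts on the span of the $x_i$, and the
resulting action on $2$-forms is multiplied by $t^{-1}$. We have $\Lie G=\g_0$.
The degree is given by the central cocharacter $s\mapsto(s^2,s^5)$, and the
parity by the element $(1,-1)$.

Let $K\subset G$ be a reductive subgroup containing $(1,-1)$, and let
$\fc\subset\g$ be a $K$-stable subalgebra containing $\Lie K$. A
\emph{$(\fc,K)$-module} is a $\fc$-module with a compatible rational $K$-action
that integrates the action of $\Lie K$, the parity being given by $(1,-1)$. Ext
groups between such modules are computed by the relative Chevalley--Eilenberg
complex
\[
C^n(\fc,K;M,N)=\Hom_K\big(\Lambda^n(\fc/\Lie K)\otimes M,\,N\big).
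\]
Here $\Lambda$ is the super exterior power, which is symmetric on odd elements.
We write $\bigwedge$ and $\Sym$ for the ordinary exterior and symmetric algebras.

\begin{defin}
A $(\g,G)$-module $M$ is \emph{finite} if it is finitely generated over
$U(\g_-)$. Its largest degree is denoted by $\tp M$. Finite modules form an
abelian category $\cC$, and $\cC_{\le n}$ is the subcategory where $\tp M\le n$.
\end{defin}

Equivalently, $M$ is finitely generated over the polynomial ring
$A=\Sym(\g_{-2})$, which is central in $U(\g_-)$.

\begin{rem}
Nothing is lost by requiring an action of $G$. A consistently graded
$E(5,10)$-module that is finitely generated over $U(\g_-)$ is a module over
$SL_5\times\C^\times$. It splits into five summands under the kernel of the
covering $SL_5\times\C^\times\to G$, and each summand lies in $\cC$ after a shift
of its grading.
\end{rem}

For a finite-dimensional $G$-module $V$, with $\g_+$ acting by zero, the
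\emph{Verma module} is $\T(V)=U(\g)\otimes_{U(\g_{\ge0})}V$. It is
\emph{minimal} if $V$ is irreducible, and then $V$ lies in a single degree
$\deg V$. A \emph{Verma flag} is a finite filtration with Verma modules as
quotients.

\begin{lem}\label{basic}
\begin{enumerate}
\item Every object of $\cC_{\le n}$ is a quotient of a projective object of
$\cC_{\le n}$ with a Verma flag. Ext groups in $\cC$ agree with those in the
category of all $(\g,G)$-modules.
\item If $V$ is irreducible and $\tp N\le\deg V$, then
$\Hom(\T(V),N)=\Hom_G(V,N)$ and $\Ext^i(\T(V),N)=0$ for $i>0$.
\item A finite module has a Verma flag if and only if it is free over $U(\g_-)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $V$ irreducible of degree at most $n$, consider the projective
$(\g_{\ge0},G)$-module $X=U(\g_+)\otimes V$. The quotient $X/X_{>n}$ is
finite-dimensional, so the induced $\g$-module $P$ has a Verma flag and lies in
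$\cC_{\le n}$. The standard projective resolution of $X_{>n}$ lies in degrees
greater than $n$, so it has no nonzero maps to any $N\in\cC_{\le n}$. Hence
$\Hom(P,N)=\Hom_G(V,N)$ and $\Ext^i_{(\g,G)}(P,N)=0$ for $i>0$. This proves (1),
since every Yoneda extension in $\cC$ lies in some $\cC_{\le n}$. The case
$n=\deg V$ is (2).

If $M$ is free and $m=\tp M$, then a basis of $M_m$ is part of a minimal set of
homogeneous generators. Thus $\T(M_m)\to M$ is injective with free cokernel, and
induction on the rank gives a Verma flag. The converse is clear.
\end{proof}

We will often use the following standard fact. Let two complexes have decreasing
filtrations that start with the whole complex and are complete. Then a filtered
map that is a quasi-isomorphism on all graded pieces is a quasi-isomorphism.

\section{The twist and equivariant complexes}\label{secTwist}

From now on $Q=\xi_{12}$, so that $[Q,Q]=0$, and $K\subset G$ is the subgroup of
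elements $(g_2,g_3,t)$ with $g=(g_2,g_3)\in GL_2\times GL_3$. It acts on $Q$ by
the character $\chi=t^{-1}\det g_2$. Put $\fk=\Lie K$. Let
$\fs=\mathfrak{sl}_3\subset\fk$ be the algebra of divergence-free linear fields in
$x_3,x_4,x_5$. With $\nu=dx_3\wedge dx_4\wedge dx_5$, let
\[
\fs^\sharp=\{a^\sharp=\iota_a\nu \mid a\in\fs\}\subset\g_1 .
\qquad\text{Then}\quad [Q,a^\sharp]=a,\quad [\fs^\sharp,\fs^\sharp]=0 .
\]

We need a second grading, the \emph{level}. It is defined by the central
cocharacter $s\mapsto(s^3,s^2,s^6)$ of $K$, whose generator we call $Z\in\fk$.
The following facts are immediate.
\begin{itemize}
\item $Q$ has level $0$, and $\g_-/\C Q$ has only negative levels.
\item $\g_0=\fu^-\oplus\fk\oplus\fu$, with summands of levels $-1,0,1$. The
parabolic subalgebra $\fp=\fk\oplus\fu$ is the stabilizer of $\C Q$.
\item $\g_+$ has only nonnegative levels, and its part of level $0$ is
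$\fs^\sharp$.
\end{itemize}
In particular
\begin{equation}\label{Qg1}
[Q,\g_1]\subset\fs\oplus\fu .
\end{equation}

Let $H(2)\subset\g$ be the Lie algebra of divergence-free, that is Hamiltonian,
vector fields in $x_1,x_2$. Define subalgebras
\[
\h=H(2)\oplus\C Z,\qquad \fa'=\h\oplus\fs\oplus\fs^\sharp,\qquad
\fe=\fk\oplus\C Q,\qquad \fa=\fa'+\fe .
\]
The algebra $\h$ commutes with $Q$, $\fs$ and $\fs^\sharp$. Moreover $\fa'$ is an
ideal of $\fa$, and $\fa/\fe=\fa'/\fk'$, where
$\fk'=\fa'\cap\fk=\Lie(\ker\chi)$. We write $H(M,Q)$ for the cohomology of $Q$ on
a module $M$.

\begin{lem}\label{Hg}
The inclusions $\h\subset\fa\subset\g$ induce isomorphisms
$\h=H(\fa,Q)=H(\g,Q)$.
\end{lem}

\begin{proof}
In $\fa$, the bracket with $Q$ maps $\fs^\sharp$ isomorphically onto $\fs$, and
$\fk/\fk'$ isomorphically onto $\C Q$. So $H(\fa,Q)=\h$. Since
$\g=E(5,10)\oplus\C Z$ and $[Q,Z]=0$, it remains to show that the cohomology of
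$E(5,10)$ is $H(2)$.

Call the directions $x_3,x_4,x_5$ vertical. For $D=\sum f_i\der_i$ we have
$[Q,D]=d(f_2\,dx_1-f_1\,dx_2)$. This vanishes exactly when $D$ is the sum of an
element of $H(2)$ and a vertical divergence-free field. For odd $\omega$, the
field $[Q,\omega]$ is vertical, and its contraction with $\nu$ is the purely
vertical component of $\omega$. By the Poincar\'e lemma in the vertical
variables, every vertical divergence-free field arises in this way. So the even
cohomology is $H(2)$.

Suppose $\omega=d\alpha$ and $[Q,\omega]=0$. By the same lemma, after subtracting
an exact form we may assume that $\alpha=f_2\,dx_1-f_1\,dx_2$. Choose $f_3$ so
that $D=f_1\der_1+f_2\der_2+f_3\der_3$ is divergence-free. Then $\omega=[Q,D]$.
\end{proof}

The algebra $\h$ is graded by the level, with $\h_-=\C\der_1\oplus\C\der_2$ and
$\h_0\cong\Lie GL_2$. Let $\cH$ be the category of $(\h,GL_2)$-modules that are
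finitely generated over $U(\h_-)$. Its Verma modules are denoted by $\T_\h(W)$.
Lemma~\ref{basic} holds for $\cH$, with the same proof.

The next definition is the Beilinson--Ginzburg model of an equivariant derived
category (see \cite{BL,P}), for the group $S=PGL_3$ acting trivially.

\begin{defin}
An \emph{equivariant complex} is a complex $(X,d)$ of $(\h,GL_2)$-modules with a
commuting rational action of $S$ and with $(\h,GL_2)$-linear operators $i_a$ of
degree $-1$, depending linearly and $S$-equivariantly on $a\in\fs$, such that
\[
i_ai_b+i_bi_a=0,\qquad d\,i_a+i_a\,d=a .
\]
Inverting quasi-isomorphisms in the homotopy category of equivariant complexes
gives a triangulated category. We denote by $\cD=D^b_S(\cH)$ its full subcategory
of objects with $\bigoplus_iH^i(X)\in\cH$.
\end{defin}

The operators $i_a$ have negative degree, so they preserve the canonical
truncations. Hence $\cD$ has a bounded $t$-structure with heart $\cH$, where $S$
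and the $i_a$ act trivially on objects of $\cH$.

An equivariant complex is a dg module over the dg Lie algebra
$(\fa',[Q,-])$, in which $\fs^\sharp$ has degree $-1$. The standard complex
$\bigoplus_pU(\fa')\otimes_{U(\fk')}(\Lambda^p(\fa'/\fk')\otimes X)[p]$ maps
quasi-isomorphically to $X$, by the PBW filtration. Its complex of morphisms to
$X'$ has, in degree $n$, the term
\begin{equation}\label{homD}
\prod_{p\ge0}\Hom^{\,n-p}_{GL_2\times S}
\big(\Lambda^p(\fa'/\fk')\otimes X,\ X'\big).
\end{equation}
The differential is the sum of the internal and Chevalley--Eilenberg
differentials. The filtration by $p$ shows that \eqref{homD} is acyclic when $X'$
is. Therefore it computes the groups $\Hom(X,X'[n])$ in the derived category. For
$B,B'\in\cH$ this gives
\begin{equation}\label{heart}
\Hom_\cD(B,B'[\bullet])=\Ext^\bullet_\cH(B,B')\otimes\Sym(\fs^*)^S,
\qquad \Sym(\fs^*)^S=\C[c_2,c_3],
\end{equation}
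where $c_j$ has cohomological degree $2j$.

Let $\mu_3\subset K$ be the centre of $SL_3$. It is central in $K$ and acts
trivially on $\fa$. The map $(g_2,[g_3],\chi)$ identifies $K/\mu_3$ with
$GL_2\times S\times\C^\times$. Thus an $(\fa,K)$-module with trivial action of
$\mu_3$ is the same thing as an equivariant complex: the last factor gives the
cohomological degree, $d=Q$ and $i_a=a^\sharp$.

\begin{defin}
The \emph{twist} of a $(\g,G)$-module $M$ is the equivariant complex
$\Phi(M)=(M^{\mu_3},Q)$. The twist of a bounded complex of modules is the total
complex of the twists of its terms.
\end{defin}

Elements of $[Q,\g]$ act by zero on $H(M,Q)$. In particular $SL_3$ acts
trivially, so the other $\mu_3$-components of $M$ are acyclic and $\Phi(M)$ has
cohomology $H(M,Q)$. If $M$ is finite, then $H(M,Q)$ is finitely generated over
$A$ and killed by $\der_3,\der_4,\der_5$, so it lies in $\cH$. We obtain an exact
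functor
\[
\Phi\colon D^b(\cC)\longrightarrow\cD .
\]
A Verma module is free over $\C[Q]/(Q^2)$, so $\Phi(\T(V))=0$.

\section{A semiorthogonal decomposition}\label{secSOD}

By Lemma~\ref{basic}(2), the minimal Verma modules form an exceptional
collection when ordered by degree, and distinct ones of the same degree are
mutually orthogonal. To split them off we must also control morphisms \emph{to}
Verma modules. For this we use a filtration that reduces questions about $\g$ to
questions about the finite-dimensional algebra $\fb$.

Give $\fb$ \emph{height} $0$, and give $\g_i$ height $i+1$ for $i>0$. Let
$\Lambda_h$ be the part of $\Lambda^\bullet(\g_+)$ of total height $h$. It is a
finite-dimensional $G$-module with all degrees at least $h/2$, and we let $\g_-$
act on it by zero. Filter cochains by the condition that they vanish on arguments
of total height less than $h$. Brackets in $\fb$ and brackets $[\g_0,\g_+]$
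preserve the total height. Brackets $[\g_-,\g_+]$ and $[\g_+,\g_+]$ strictly lower
it, and so does the removal of an argument in $\g_+$. We therefore have a complete
filtration by subcomplexes, with
\begin{equation}\label{height}
\operatorname{gr}^hC(\g,G;M,N)=C(\fb,G;\Lambda_h\otimes M,N).
\end{equation}
Here the summand with $j$ factors from $\g_+$ is shifted by $j$.

Put $r=\dim\g_{-1}$. For $M\in\cC$ define
\[
M^\diamond=\bigoplus_i\Ext^i_A(M,A)\otimes{\textstyle\bigwedge^r}\g_{-1},
\qquad \delta(M)=\tp M^\diamond .
\]
This makes sense because $M^\diamond$ is a finitely generated graded $A$-module.

\begin{lem}\label{toVerma}
Let $M\in\cC$ and $d\in\Z$. The sum of the spaces $\Ext^i(M,\T(V))$, over all $i$
and all irreducible $V$ of degree $d$, is finite-dimensional. It is zero if
$d<-\delta(M)$.
\end{lem}

\begin{proof}
Filter $U(\g_-)$ by the number of odd factors, as in \cite{Br}. The projection
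onto the last quotient gives a map
$\T(V)\to A\otimes\bigwedge^r\g_{-1}\otimes V$ of modules over the even part
$\g_0\oplus\g_{-2}$ of $\fb$. By adjunction we obtain a $\fb$-linear map to the
coinduced module,
\[
\T(V)\longrightarrow
\Hom_A\big(U(\g_-),\,A\otimes{\textstyle\bigwedge^r}\g_{-1}\otimes V\big).
\]
Both sides are graded free $A$-modules of finite rank. Modulo $\g_{-2}$ the map
is given by the perfect pairing on $\bigwedge\g_{-1}$, so it is an isomorphism. By
Shapiro's lemma, for $N=\T(V)$ the total cohomology of \eqref{height} is
$\Hom_G(\Lambda_h,M^\diamond\otimes V)$.

This space is zero unless $h/2\le\delta(M)+d$. For each of the finitely many
remaining $h$, only a finite-dimensional part of $M^\diamond$ contributes, and
hence only finitely many $V$ of degree $d$.
\end{proof}

Let $\cV$, $\cV_{\le n}$, $\cV_{>n}$ be the triangulated subcategories of
$D^b(\cC)$ generated by the minimal Verma modules, with the indicated conditions
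on $\deg V$. Let $D_{\le n}$ consist of the complexes with cohomology in
$\cC_{\le n}$. We write $\langle\mathcal A_1,\dots,\mathcal A_s\rangle$ for a
semiorthogonal decomposition: the $\mathcal A_i$ generate the category, and
$\Hom(\mathcal A_j,\mathcal A_i)=0$ for $j>i$. Define
\[
\cK_n=\{M\in D_{\le n} \mid \Hom(M,\cV_{\le n})=0\}.
\]

\begin{prop}\label{sod}
For every $n\in\Z$ we have
\[
D^b(\cC)=\langle D_{\le n},\cV_{>n}\rangle,\qquad
D_{\le n}=\langle\cV_{\le n},\cK_n\rangle .
\]
If $M\in D_{\le m}$, its component in $\cV_{>n}$ is generated by the $\T(V)$ with
$n<\deg V\le m$. The functor $\cK_n\to D^b(\cC)/\cV$ is an equivalence.
\end{prop}

\begin{proof}
Lemma~\ref{basic}(2) gives $\Hom(\cV_{>n},D_{\le n})=0$. For $M\in\cC_{\le m}$,
the kernel and cokernel of $\T(M_m)\to M$ lie in $\cC_{\le m-1}$. By induction,
$D_{\le m}$ is generated by $D_{\le n}$ and the $\T(V)$ with $n<\deg V\le m$. This
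proves the first decomposition and the statement about components.

Let $M\in D_{\le n}$. By Lemma~\ref{toVerma}, applied to the cohomology of $M$,
there is $d\le n$ with $\Hom(M,\cV_{\le d-1})=0$. By the same lemma the sum
\[
B=\bigoplus_{\deg V=d}\ \bigoplus_i\Hom(M,\T(V)[i])^*\otimes\T(V)[i]
\]
is finite. Complete the canonical map to a triangle $M'\to M\to B$. By
Lemma~\ref{basic}(2), the map $\Hom(B,\T(V)[i])\to\Hom(M,\T(V)[i])$ is bijective
for all $i$ whenever $\deg V\le d$. So $\Hom(M',\cV_{\le d})=0$. Repeating the step
for $d+1,\dots,n$ we reach an object of $\cK_n$. This proves the second
decomposition. The last statement follows by taking the quotient first by
$\cV_{>n}$ and then by $\cV_{\le n}$.
\end{proof}

\section{Comparison of Ext groups}\label{secComp}

Let $\lambda\in\g_{-1}^*$ be the coefficient of $Q$ in the basis $\xi_{ij}$,
extended by zero to $\g$. Let $\fc$ be one of $\g$, $\fa$, $\fb$, and let $M,N$ be
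$(\fc,K)$-modules. We regard cochains as functions on the parity shift of $\fc$,
so that $\lambda$ is an even variable. The absolute cochain complex of $\fc$ with
coefficients in $\Hom_\C(M,N)$ is
\[
\C[\lambda]\otimes\bigoplus_p
\Hom_\C\big(\Lambda^p(\fc\cap\ker\lambda)\otimes M,\,N\big).
\]
We invert $\lambda$ and extend the differential by the Leibniz rule
$d(\lambda^jc)=j\lambda^{j-1}d\lambda\cdot c+\lambda^jdc$. Since $[Q,Q]=0$, each
term of $d$ raises $p$ by $0$, $1$ or $2$. The term that preserves $p$ is, up to
sign, $\lambda$ times the action of $Q$.

The $K$-invariant elements that vanish on arguments from $\fk$ form a subcomplex.
Its completion with respect to $p$ is a complex with terms
\[
\hC^n(\fc;M,N)=\prod_{p\ge0}\lambda^{n-p}\,
\Hom_K\big(\chi^{n-p}\otimes\Lambda^p(\fc/\fe)\otimes M,\ N\big),\qquad n\in\Z .
\]
The factors with $p\le n$ form the subcomplex $C(\fc,K;M,N)$. If $\fc$ is $\g$ or
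$\fb$ and $M,N$ are $(\fc,G)$-modules, we thus have an inclusion
\[
\theta\colon C(\fc,G;M,N)\longrightarrow\hC(\fc;M,N).
\]

\begin{lem}\label{loc}
For $(\g,G)$-modules $M,N$ there is a natural isomorphism
$H^n\hC(\g;M,N)\cong\Hom(\Phi M,\Phi N[n])$. Under it, $\theta$ induces, up to
sign, the map on $\Ext^n(M,N)$ given by $\Phi$.
\end{lem}

\begin{proof}
Filter the restriction map $\hC(\g;M,N)\to\hC(\fa;M,N)$ by $p$. On the graded
pieces the differential is the action of $Q$. By Lemma~\ref{Hg}, the inclusion
$\fa/\fe\to\g/\fe$ is a quasi-isomorphism for $Q$. By the K\"unneth formula, so is
$\Lambda^p(\fa/\fe)\otimes M\to\Lambda^p(\g/\fe)\otimes M$. As $K$ is reductive,
the latter is a $K$-equivariant homotopy equivalence. Hence the restriction map is
a quasi-isomorphism.

The complex $\hC(\fa;M,N)$ splits according to the characters of $\mu_3$. For a
nontrivial character the component of $M$ is $Q$-acyclic, so the corresponding
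summand is acyclic, by the same filtration. The cochain $d\lambda$ vanishes on
$\fa'\oplus\C Q$. So the remaining summand is the complex \eqref{homD} for
$X=\Phi M$ and $X'=\Phi N$. This gives the isomorphism, and it is compatible with
long exact sequences in $N$.

For fixed $M$, both $\theta$ and $\Phi$ now define natural maps
$\Ext^n(M,N)\to\Hom(\Phi M,\Phi N[n])$ on the category of all $(\g,G)$-modules
$N$. Both commute, up to sign, with connecting homomorphisms, and they agree for
$n=0$. The category has enough injectives, so dimension shifting shows that they
agree up to sign for all $n$.
\end{proof}

The next lemma is the point where geometry enters. Put $R=\Sym(\g_{-1}^*)$. The
five components of $[\omega,\omega]$, for $\omega\in\g_{-1}$, are the Pl\"ucker
quadrics. They generate the ideal in $R$ of
\[
Y=Gr(2,5)=G\cdot[Q]\subset\mathbb P(\g_{-1}).
\]
The open set $U=\{\lambda\ne0\}\subset Y$ is the big cell. If $\mathcal E$ is a
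homogeneous vector bundle on $Y$ with fibre $\mathcal E_Q$ at $[Q]$, then
\begin{equation}\label{bott}
H^i\big(\g_0,K;H^0(U,\mathcal E)\big)\cong H^i(\fp,K;\mathcal E_Q)
\cong H^i(Y,\mathcal E)^G .
\end{equation}
Indeed, Taylor expansion at $[Q]$ identifies $H^0(U,\mathcal E)$ with the
$K$-finite part of the coinduced module $\Hom_{U(\fp)}(U(\g_0),\mathcal E_Q)$. So
the first isomorphism is Shapiro's lemma. The second is Bott's theorem \cite{Bo}.
For $i=0$ the identification is restriction of sections from $Y$ to $U$.

\begin{lem}\label{serre}
For $M\in\cC$ there is $n_0\in\Z$ with the following property. If $V$ is a
finite-dimensional $G$-module with all degrees at most $n_0$, and $\g_-$ acts on
$V$ by zero, then $\theta\colon C(\fb,G;M,V)\to\hC(\fb;M,V)$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Let $M^\vee$ be the graded dual of $M$, and consider
\[
F=C^\bullet(\g_-;M^\vee)=R\otimes{\textstyle\bigwedge}\g_{-2}^*\otimes M^\vee .
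\]
Elements of $\g_{-1}^*$ are cocycles of $\g_-$, so $F$ is a complex of
$G$-equivariant $R$-modules. Let $\Gamma$ be its total cohomology, graded by the
eigenvalues of $E$.

We claim that $\Gamma$ is finitely generated over $R$. Filter $F$ by the powers of
the ideal $(\g_{-1}^*)$. Each eigenspace of $E$ in $F$ is finite-dimensional, so
the spectral sequence converges. Its first page is
$R\otimes H^\bullet(\g_{-2};M^\vee)$. The second factor is dual to
$\Tor^A_\bullet(\C,M)$, so it is finite-dimensional. Thus
$\operatorname{gr}\Gamma$ is a subquotient of a finitely generated $R$-module, and
the claim follows.

The Pl\"ucker quadrics are the coboundaries of elements of $\g_{-2}^*$, so they
kill $\Gamma$. Hence $\Gamma$ defines a $G$-equivariant coherent sheaf
$\mathcal E$ on $Y$, which is a vector bundle because $Y$ is homogeneous. We have
$\Gamma[\lambda^{-1}]_k=H^0(U,\mathcal E(k))$ for all $k$. By Serre's theorems
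there is $n_0$ such that
\begin{equation}\label{vanish}
\Gamma_k=H^0(Y,\mathcal E(k)),\qquad H^i(Y,\mathcal E(k))=0\quad(i>0)
\qquad\text{for all } k\ge-n_0 .
\end{equation}

We may assume that $V$ lies in a single degree $-k\le n_0$. The levels of
$M^\vee\otimes V$ are bounded below, those of $(\g_-/\C Q)^*$ are positive,
$\lambda$ has level $0$, and $\Lambda^\bullet(\g_0/\fk)$ is finite-dimensional. A
$K$-invariant cochain has level $0$, so only finitely many $p$ contribute to
$\hC(\fb;M,V)$. Since $\fb=\g_0\ltimes\g_-$, the map $\theta$ is therefore the
inclusion
\[
(F\otimes V)^G\longrightarrow C^\bullet\big(\g_0,K;\,F[\lambda^{-1}]\otimes V\big).
\]
The target is the total complex of a double complex with finitely many columns,
and the source maps to column $0$. Take cohomology first with respect to the
differential of $F$. As localization is exact, we obtain the map
\[
(\Gamma_k\otimes V)^G\longrightarrow
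C^\bullet\big(\g_0,K;\,H^0(U,\mathcal E(k)\otimes V)\big).
\]
This is a quasi-isomorphism by \eqref{bott} and \eqref{vanish}. Hence so is
$\theta$.
\end{proof}

\begin{theo}\label{ff}
Let $M\in D^b(\cC)$ satisfy $\Hom(M,\cV_{\le n})=0$, and let $N\in D_{\le n}$.
Then
\[
\Phi\colon\Hom(M,N[i])\longrightarrow\Hom_\cD(\Phi M,\Phi N[i])
\]
is bijective for all $i\in\Z$. In particular $\Phi$ is fully faithful on $\cK_n$.
\end{theo}

\begin{proof}
First let $M$ be any finite module, take $n_0$ from Lemma~\ref{serre}, and let
$N\in\cC_{\le n_0}$. We show that $\theta\colon C(\g,G;M,N)\to\hC(\g;M,N)$ is a
quasi-isomorphism.

Since $Q$ has height $0$, the height filtration is defined on $\hC(\g;M,N)$ too.
It is complete, because each $\hC^n$ is the product of its components with given
$p$ and given height. On the $h$-th graded pieces $\theta$ is the map
\[
C(\fb,G;\Lambda_h\otimes M,N)\longrightarrow\hC(\fb;\Lambda_h\otimes M,N).
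\]
Now filter both sides by the $\fb$-submodules $N_{\le j}$, for $j\le n_0$. These
filtrations are also complete, since a $K$-equivariant map to $N$ is an arbitrary
family of equivariant maps to the components $N_j$. On the graded pieces we obtain
the map of Lemma~\ref{serre} for $V=\Lambda_h^*\otimes N_j$. The degrees of
$\Lambda_h$ are nonnegative, so those of $V$ are at most $n_0$. Hence $\theta$ is a
quasi-isomorphism.

By Lemma~\ref{loc} and the five lemma, for every $M\in D^b(\cC)$ there is
therefore an $n_0$ such that the map in the statement is bijective for all
$N\in D_{\le n_0}$.

Now let $M$ and $N$ be as in the statement. We may assume $n_0\le n$. By
Proposition~\ref{sod} there is a triangle $B\to N\to N'$ with $N'\in D_{\le n_0}$
and $B\in\cV_{\le n}$. We have $\Hom(M,B[i])=0$ for all $i$, and $\Phi B=0$. So
replacing $N$ by $N'$ changes neither side.
\end{proof}

\section{Lifting of $H(2)$-modules}\label{secLift}

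It remains to show that every object of $\cD$ is a twist. We will lift the Verma
modules of $\h$, using the first family of complexes in \cite{KR3}, whose
construction we recall.

Let $W$ be the irreducible $GL_2$-module of highest weight $(a,b)$, with
$a\ge b$. It has level $\ell=3(a+b)$. Regard $W$ as a $K$-module through $g_2$,
and put $W_k=W\otimes\chi^k$. For $k\ge-b$ there is an irreducible $G$-module
$V_k=V_k(W)$ whose $\fu$-invariants are $W_k$. Its highest weight for
$\mathfrak{sl}_5$ is $[a-b,\,b+k,\,0,\,0]$, and $\deg V_k=2(a+b)-k$.

By the Borel--Weil theorem, $V_k^*=H^0(Y,\mathcal W(k))$, where $\mathcal W$ is
the homogeneous bundle with fibre $W^*$. Thus
$\Gamma_W=\bigoplus_{k\ge-b}V_k^*$ is a finitely generated $R$-module. The
transpose of its multiplication is a map $V_{k+1}\to\g_{-1}\otimes V_k$ that sends
$W_{k+1}$ onto $Q\otimes W_k$. By \eqref{Qg1}, the subspace $Q\otimes W_k$ of
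$\T(V_k)$ is killed by $\g_1$, and it is killed by $\g_i$ for $i\ge2$ for reasons
of degree. So we obtain morphisms
\begin{equation}\label{KR}
\cdots\longrightarrow\T(V_{k+1})\xrightarrow{\ \nabla\ }\T(V_k)
\xrightarrow{\ \nabla\ }\T(V_{k-1})\longrightarrow\cdots ,
\end{equation}
and $\nabla^2=0$ because $Q^2=0$. Let $N_k=N_k(W)$ be the cokernel of
$\T(V_{k+1})\to\T(V_k)$.

The next lemma rests on the familiar fact that high truncations of a graded module
have linear resolutions \cite{EG}.

\begin{lem}\label{exact}
There is $k_0=k_0(W)>-b$ such that \eqref{KR} and its reduction modulo $\g_{-2}$
are exact at $\T(V_k)$ for all $k\ge k_0$.
\end{lem}

\begin{proof}
The reduction has terms $\bigwedge\g_{-1}\otimes V_k$, and it is dual to the
Koszul complex of $\Gamma_W$. That complex computes $\Tor^R_\bullet(\Gamma_W,\C)$,
which is finite-dimensional. So the reduction is exact for large $k$. The
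filtration of \eqref{KR} by the powers of $\g_{-2}$ is finite in each degree, and
its associated graded complex is the tensor product of $A$ with the reduction.
\end{proof}

\begin{prop}\label{lift}
For $k\ge k_0$ we have $\Phi(N_k)\cong\T_\h(W)[-k]$.
\end{prop}

\begin{proof}
Lemma~\ref{exact} gives exact sequences $0\to N_{k+1}\to\T(V_k)\to N_k\to0$.
Hence, up to isomorphism, $X=\Phi(N_k)[k]$ does not depend on $k\ge k_0$. We
compute its cohomology by letting $k$ grow.

Let $\fr=\C Q\oplus\fp\oplus\g_+$ be the part of $\g$ of nonnegative level. By
\eqref{Qg1}, the subspace $\C Q\oplus\fs\oplus\fu\oplus\g_+$ is an ideal of $\fr$.
Let it act by zero on $W_k$, and form the $(\g,K)$-module
\[
I_k=U(\g)\otimes_{U(\fr)}W_k .
\]
The subspace $U(\h_-)\otimes W_k$ is killed by $Q$, and it is a copy of $\T_\h(W)$
in cohomological degree $k$. The graded pieces of the PBW filtration of $I_k$ are
the supersymmetric powers of $\g/\fr$, tensored with $W_k$. By Lemma~\ref{Hg},
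$H(\g/\fr,Q)=\h_-$. The K\"unneth formula now gives
$H(I_k,Q)=U(\h_-)\otimes W_k$.

The image of $W_k$ in $N_k$ is killed by $Q$, $\fu$ and $\g_+$, so there is a
surjection $\pi_k\colon I_k\to N_k$. Let $J$ be the image in $I_k$ of the kernel of
$U(\g_0)\otimes_{U(\fp)}W_k\to V_k$. That kernel is generated by the highest weight
vector $(x_3\der_2)^{b+k+1}v$, where $v$ is the highest weight vector of $W_k$. So
the levels of $J$ are less than $\ell-b-k$. The space $J$ is stable under $\g_0$ and
killed by $\g_+$. Hence $U(\g_-)J$ is a submodule, and its levels satisfy the same
bound.

In $I_k/U(\g_-)J$ the $\g_0$-module generated by $W_k$ is a quotient of $V_k$, it
is killed by $\g_+$, and $QW_k=0$. This gives a map $N_k\to I_k/U(\g_-)J$ inverse to
the one induced by $\pi_k$. We conclude that $\pi_k$ is bijective in levels
$\ge\ell-b-k$.

Since $Q$ preserves the level, each $\pi_k$ gives a morphism of $\h$-modules
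\[
\T_\h(W)\longrightarrow H^0(X)\subset\bigoplus_iH^i(X),
\]
and the composite is bijective in levels $\ge\ell-b-k$. These morphisms are
determined by their restrictions to $W$, which are isomorphisms onto the part of
level $\ell$. By Schur's lemma they are all proportional, so each of them is
bijective in all levels. Thus $X$ lies in the heart $\cH$ and is isomorphic to
$\T_\h(W)$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
For every $n\in\Z$ there is a semiorthogonal decomposition
\[
D^b(\cC)=\langle\,\cV_{\le n},\ \cK_n,\ \cV_{>n}\,\rangle ,
\]
and the twist induces equivalences of triangulated categories
\[
\cK_n\xrightarrow{\ \sim\ }D^b(\cC)/\cV\xrightarrow{\ \sim\ }D^b_S(\cH).
\]
\end{theo}

\begin{proof}
The decomposition and the first equivalence are Proposition~\ref{sod}. By
Theorem~\ref{ff}, $\Phi$ is fully faithful on $\cK_n$, so its essential image is a
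triangulated subcategory of $\cD$. Since $\Phi$ kills $\cV$, this image contains
the twist of every object of $D^b(\cC)$. By Proposition~\ref{lift} it contains all
the $\T_\h(W)$.

By Lemma~\ref{basic} for $\h$ and Hilbert's syzygy theorem for
$U(\h_-)=\C[\der_1,\der_2]$, every object of $\cH$ has a finite resolution by
modules with Verma flags. So the image contains the heart $\cH$, which generates
$\cD$.
\end{proof}

\section{Resolutions and extensions}\label{secCons}

We first record what Theorem~\ref{main} says about modules.

\begin{cor}
\begin{enumerate}
\item A module $M\in\cC$ has a finite resolution by modules with Verma flags if and
only if $H(M,Q)=0$.
\item For every $B\in\cH$ there is $M\in\cC$ such that $H(M,Q)$ lies in one
cohomological degree and is isomorphic to $B$. Such an $M$ is unique up to
isomorphism and shift in $D^b(\cC)/\cV$.
\item The Grothendieck group of $\cC$ is free. A basis is given by the minimal
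Verma modules together with one module $N_k(W)$, $k\ge k_0(W)$, for each
irreducible $GL_2$-module $W$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $H(M,Q)=0$, the $\cK_n$-component of $M$ vanishes, so $M\in\cV$. Then
$\Tor_i^{U(\g_-)}(\C,M)=0$ for large $i$. In a resolution by modules with Verma
flags, a high syzygy is therefore free over $U(\g_-)$, and Lemma~\ref{basic}(3)
applies. The converse is clear.

(2) Choose $X\in D^b(\cC)$ with $\Phi X\cong B$, and resolve it by a bounded above
complex of modules with Verma flags. Modulo $\cV$, the object $X$ is isomorphic to
a shift of a high syzygy $M$. Uniqueness follows from the equivalence.

(3) We have $K_0(\cC)=K_0(\cV_{\le n})\oplus K_0(\cH)\oplus K_0(\cV_{>n})$. The
outer summands are free on their exceptional collections. The classes of the
$\T_\h(W)$ generate $K_0(\cH)$, and their characters are linearly independent.
\end{proof}

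Next we turn to Ext groups in $\cC$ itself.

\begin{cor}\label{ext}
For all $M,N\in\cC$, the map
$\Ext^i_\cC(M,N)\to\Hom_\cD(\Phi M,\Phi N[i])$ is bijective for all sufficiently
large $i$. If $\tp N<-\delta(M)$, it is bijective for all $i$.
\end{cor}

\begin{proof}
Choose $n$ with $M,N\in\cC_{\le n}$, and a triangle $M'\to M\to B$ with
$M'\in\cK_n$ and $B\in\cV_{\le n}$. The complex
$\Hom_G(\Lambda^\bullet\g_+\otimes V,N)$, which computes $\Ext^\bullet(\T(V),N)$,
is finite-dimensional. So $\Hom(B,N[i])=0$ for large $i$, and we apply
Theorem~\ref{ff} to $M'$. The second statement follows from Lemma~\ref{toVerma}
and Theorem~\ref{ff} with $n=\tp N$.
\end{proof}

\begin{ex}
For the trivial module we have $\delta(\C)=0$. Let $N$ be the one-dimensional module
on which $G$ acts by $t^{-1}$. It has degree $-5$, and $\Phi N=\det^{-1}[-1]$. The
area form of the plane is a nonzero class in $\Ext^2_\cH(\C,\det^{-1})$, so it lifts
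to a nonzero class in $\Ext^3_\cC(\C,N)$. This agrees with the existence of the
$L_\infty$ central extension of $E(5,10)$ found in \cite{RSW}.
\end{ex}

For the modules $N_k(W)$ the range in Corollary~\ref{ext} can be made explicit.

\begin{theo}\label{extN}
Let $k\ge k_0(W)$ and $k'\ge k_0(W')$, and assume that
$\deg V_{k'}(W')\le\deg V_k(W)$. Then for all $i$
\[
\Ext^i_\cC\big(N_k(W),N_{k'}(W')\big)\cong
\bigoplus_{p+q=i+k-k'}\Ext^p_\cH\big(\T_\h(W),\T_\h(W')\big)\otimes\C[c_2,c_3]^q ,
\]
where $q$ is the cohomological degree. In particular
$\Ext^\bullet_\cC(N_k,N_k)\cong\C[c_2,c_3]$ as an algebra.
\end{theo}

\begin{proof}
By Lemma~\ref{exact}, the $A$-free resolution of $N_k$ given by \eqref{KR} stays
exact modulo $\g_{-2}$. So $N_k$ is free over $A$. In the reduced complex,
$\bigwedge^r\g_{-1}\otimes V_k$ consists of cycles, and hence of boundaries. The
generators of $N_k$ over $A$ therefore have degrees greater than $\deg V_k-r$, that
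is, $\delta(N_k)<-\deg V_k$. Now apply Corollary~\ref{ext},
Proposition~\ref{lift} and \eqref{heart}. For the last statement, use
Lemma~\ref{basic}(2) for $\h$.
\end{proof}

\begin{rem}
For large $k$ the modules $N_k$ are irreducible. Indeed, by
\cite[Theorem~10.1]{CCK1}, for large $k$ the singular vectors of positive degree in
$\T(V_{k-1})$ form the single $G$-module $\nabla(V_k)$. By Lemma~\ref{exact}, $N_k$
is isomorphic to the submodule that they generate, and every nonzero submodule of
it contains a singular vector. Thus Theorem~\ref{extN} expresses Ext groups between
degenerate irreducible $E(5,10)$-modules in terms of $H(2)$.
\end{rem}

\section{The cases of $E(3,6)$ and $E(1,6)$}\label{secLevi}

Consider the cocharacters of $G$
\[
\gamma_1(s)=(\operatorname{diag}(1,s,1,1,s),\,s),\qquad
\gamma_2(s)=(\operatorname{diag}(s,s,s,s,1),\,s^2).
\]
The fixed subalgebra of $\gamma_1$ in $E(5,10)$ is $E(3,6)$
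\cite[Proposition~2.1]{KR1}, and that of $\gamma_2$ is $E(1,6)$
\cite[Section~3]{CCK2}. In both cases the degree restricts to the principal
grading. Both cocharacters fix $Q$.

Let $\gamma$ be one of them. Replace $\g$, $G$, $K$, $\fa$, $\h$, $GL_2$ and $S$ by
their $\gamma$-fixed parts, and define $\cC$, $\cH$, $\cD$ and $\Phi$ as before.
Thus $\cC$ consists of the finite graded modules over $E(3,6)$ or $E(1,6)$ on which
the action of $\g_0^\gamma$ integrates to $G^\gamma$. This is an integrality
condition on the eigenvalues of the centre of $\g_0^\gamma$. The fixed part of
$H(2)$ is $\{f(x_1)\der_1-f'(x_1)x_2\der_2\}\cong W(1)$ for $\gamma_1$, and
$\mathfrak{sl}_2$ for $\gamma_2$. We obtain the following data.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $Y$ & $\h$ & $S$ & $\Sym(\fs^*)^S$\\
\hline
$E(5,10)$ & $Gr(2,5)$ & $H(2)\rtimes\C$ & $PGL_3$ & $\C[c_2,c_3]$\\
\hline
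$E(3,6)$ & $\mathbb P^2\times\mathbb P^1$ & $W(1)\oplus\C$ & $GL_2$ & $\C[c_1,c_2]$\\
\hline
$E(1,6)$ & $Gr(2,4)$ & $\mathfrak{sl}_2\oplus\C$ & $GL_2$ & $\C[c_1,c_2]$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{theo}
With these data, Theorem~\ref{main}, its two corollaries and Theorem~\ref{extN} hold
for $E(3,6)$ and $E(1,6)$.
\end{theo}

\begin{proof}
The facts about levels, the inclusion \eqref{Qg1} and Lemma~\ref{Hg} pass to
$\gamma$-invariants. So does the decomposition of $K/\mu_3$ as a product. The group
$SL_3^\gamma$ is connected and contains $\mu_3$, so $\mu_3$ still acts trivially on
$Q$-cohomology. The rings $A$ and $U(\h_-)$ are still polynomial rings. Beyond
this, the proofs used the specific form of $\g$ in two places.

In Lemma~\ref{serre} we used that the components of $[\omega,\omega]$ generate the
ideal of the closed orbit $Y=G\cdot[Q]$. For $E(3,6)$ we have
$\g_{-1}=\C^3\otimes\C^2$, and these components are the three $2\times2$ minors. For
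$E(1,6)$ we have $\g_{-1}=\bigwedge^2\C^4$, and the only component is the Pfaffian.
So the property holds in both cases.

In Section~\ref{secLift} we used that $V_k$ exists for large $k$, and that the
kernel of $U(\g_0)\otimes_{U(\fp)}W_k\to V_k$ lies in levels that tend to $-\infty$
with $k$. The kernel is generated by the highest weight vectors
$f_\alpha^{m_\alpha+1}v$. Here $\alpha$ runs over the simple roots in $\fu$, the
root vector $f_\alpha$ has level $-1$, and $m_\alpha$ is the pairing of the highest
weight of $W_k$ with $\alpha^\vee$. For $E(1,6)$ this number is $b+k$. For $E(3,6)$,
where $W$ is a character $(a,b)$ of the diagonal torus, the two numbers are $a+k$
and $b+k$. Both facts follow, and the rest of the argument is unchanged.
\end{proof}

For $E(1,6)$ the category $\cH$ is semisimple. So $\cK_n$ is generated by mutually
orthogonal objects, one for each irreducible $GL_2$-module, and each has Yoneda
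algebra $\C[c_1,c_2]$. For $E(3,6)$ the category $\cH$ consists of graded finite
modules over the Virasoro conformal algebra with integral weights.

The argument does not apply as it stands to $E(3,8)$, whose principal grading has
depth $3$, or to $E(4,4)$, whose degree zero part is not purely even.

\begin{thebibliography}{CCK4}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand, S.~I. Gelfand,
\emph{Algebraic bundles over $\mathbb P^n$ and problems of linear algebra},
Funct. Anal. Appl. 12 (1978).

\bibitem[BL]{BL} J.~Bernstein, V.~Lunts,
\emph{Localization for derived categories of $(\g,K)$-modules},
J. Amer. Math. Soc. 8 (1995), 819--856.

\bibitem[Bo]{Bo} R.~Bott, \emph{Homogeneous vector bundles},
Ann. of Math. 66 (1957), 203--248.

\bibitem[BKL]{BKL} C.~Boyallian, V.~Kac, J.~Liberati,
\emph{Classification of finite irreducible modules over the Lie conformal
superalgebra $CK_6$}, Comm. Math. Phys. 317 (2013).

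\bibitem[Br]{Br} D.~Brilli, \emph{A bound on the degree of singular vectors for the
exceptional Lie superalgebra $E(5,10)$}, arXiv:2006.16196.

\bibitem[CC]{CC} N.~Cantarini, F.~Caselli, \emph{Low degree morphisms of
$E(5,10)$-generalized Verma modules}, arXiv:1903.11438.

\bibitem[CCK1]{CCK1} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Classification of
degenerate Verma modules for $E(5,10)$}, arXiv:2008.00721.

\bibitem[CCK2]{CCK2} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Embeddings of $E(1,6)$
in $E(5,10)$ and $E(4,4)$}, arXiv:2411.16225.

\bibitem[CCK3]{CCK3} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Classification of
degenerate Verma modules over $E(4,4)$}, arXiv:2603.16507.

\bibitem[CCK4]{CCK4} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Degenerate Verma
modules over the Lie superalgebra $E(3,8)$: a complete classification of singular
vectors and morphisms}, arXiv:2611.38751.

\bibitem[Ce]{Ce} M.~Cederwall, \emph{$SL(5)$ supersymmetry}, arXiv:2107.09037.

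\bibitem[CK]{CK} S.-J. Cheng, V.~Kac, \emph{Structure of some $\Z$-graded Lie
superalgebras of vector fields}, Transform. Groups 4 (1999).

\bibitem[EG]{EG} D.~Eisenbud, S.~Goto, \emph{Linear free resolutions and minimal
multiplicity}, J. Algebra 88 (1984).

\bibitem[EHS]{EHS} C.~Elliott, F.~Hahner, I.~Saberi, \emph{The derived pure spinor
formalism as an equivalence of categories}, arXiv:2205.14133.

\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, \emph{The
Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[HS]{HS} F.~Hahner, I.~Saberi, \emph{Eleven-dimensional supergravity as a
Calabi--Yau twofold}, arXiv:2304.12371.

\bibitem[K]{K} V.~Kac, \emph{Classification of infinite-dimensional simple linearly
compact Lie superalgebras}, Adv. Math. 139 (1998), 1--55.

\bibitem[KR1]{KR1} V.~Kac, A.~Rudakov, \emph{Representations of the exceptional Lie
superalgebra $E(3,6)$: I. Degeneracy conditions}, arXiv:math-ph/0012049.

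\bibitem[KR2]{KR2} V.~Kac, A.~Rudakov, \emph{Representations of the exceptional Lie
superalgebra $E(3,6)$: II. Four series of degenerate modules},
arXiv:math-ph/0012050.

\bibitem[KR3]{KR3} V.~Kac, A.~Rudakov, \emph{Complexes of modules over exceptional
Lie superalgebras $E(3,8)$ and $E(5,10)$}, arXiv:math-ph/0112022.

\bibitem[O]{O} D.~Orlov, \emph{Derived categories of coherent sheaves and
triangulated categories of singularities}, in: Algebra, Arithmetic, and Geometry,
Vol.~II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[P]{P} P.~Pand\v zi\'c, \emph{Zuckerman functors between equivariant derived
categories}, Trans. Amer. Math. Soc. 359 (2007), 2191--2220.

\bibitem[RSW]{RSW} S.~Raghavendran, I.~Saberi, B.~R. Williams, \emph{Twisted
eleven-dimensional supergravity}, arXiv:2111.03049.

\bibitem[R]{R} A.~Rudakov, \emph{Morphisms of Verma modules over exceptional Lie
superalgebra $E(5,10)$}, arXiv:1003.1369.

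\end{thebibliography}

\end{document}
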